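# The giant component in random graphs evolving by degrees with superlinear feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edges are added one by one to $n$ fixed vertices, and each new edge $vw$ is chosen with probability proportional to $f(d_v)f(d_w)$, where $d$ denotes the current degree. The emergence of the giant component is well understood for linear $f$. Janson and Warnke left the non-linear problem open, and Ben-Naim and Krapivsky predicted an instantaneous transition for superlinear powers. We prove this prediction and find its threshold among regularly varying superlinear $f$. The behaviour depends on $\theta=\lim xf(\log x)/f(x)$. For $\theta=0$ the giant component starts as one star after $o(n)$ edges. For $0<\theta<1$ it starts as a union of stars with Poisson–Dirichlet proportions, and for $\theta>1$ it needs linearly many edges. For index $\beta>1$ we determine the random location of the transition and its scaling window, which has width $n^{1/\beta+o(1)}$. In that case the multigraph version of the process never has a giant component.

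## 1 Introduction

Consider the students of one year at a university, who gradually get to know each other. The population is fixed, but students with many contacts make new ones more easily. One would like to know when a large connected community appears, and whether it grows out of many small groups or around a few popular individuals.

Erdős and Rényi [7] already proposed to let the probability of a new edge depend on the current degrees. The product form $f(d_v)f(d_w)$ was suggested by Lovász, see [14]. Constant $f$ gives the classical random graph process. For linear $f$ the giant component still forms through the merging of many small components [14, 9]. We show that superlinear feedback leads to a different mechanism. A few vertices win a race to a high degree and then receive almost all new edges.

Section 2 introduces the model, reviews earlier work and states the classification. Section 3 describes the race. Section 4 treats feedback of index $\beta>1$, including the scaling window. Section 5 treats almost linear feedback, where the mechanism changes.

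## 2 The model

### 2.1 Basic definitions and background

Let $G_0$ be the empty graph on $[n]$. We obtain $G_{m+1}$ from $G_m$ by adding one absent edge $vw$, chosen with probability proportional to $f(d_v)f(d_w)$. We write $L_1,L_2$ for the two largest component sizes and $\Delta$ for the maximum degree.

Throughout, $f:\mathbb N_0\to[1,\infty)$ is non-decreasing, normalized by $f(0)=1$, and regularly varying with index $\beta\ge1$. We assume that $\ell(k):=f(k)/k$ is eventually non-decreasing and tends to infinity. Real arguments of $f$ and $\ell$ are rounded down. We also assume that
$$\theta:=\lim_{x\to\infty}\frac{f(\log x)}{\ell(x)}\in[0,\infty]$$
exists. Note that $\theta=0$ whenever $\beta>1$. The limit $\theta$ is the ratio in Ermakoff's test [10], so $\sum_k1/f(k)$ converges if $\theta<1$ and diverges if $\theta>1$. We put
$$\Sigma(k):=\sum_{j<k}\frac1{f(j)}.$$

We use standard properties of regular variation [3], such as $f(2k+2)\le Cf(k)$ and $f(k)\le C(k+1)^{\beta+1}$. Constants $C,c>0$ may change from line to line, and "whp" means with probability tending to one as $n\to\infty$.

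We need two constructions in continuous time.

**The exponential embedding.** This is a variant of Rubin's construction [5], which was used for linear $f$ in [9]. Let $\Pi_v$, $v\in[n]$, be independent unit Poisson processes on $[0,\infty)^2$, with coordinates called time and height. Let $\Xi_v$ start at $0$ and jump by one at each point $(t,y)\in\Pi_v$ with $y\le f(\Xi_v(t-))$. The $\Xi_v$ are independent copies of the birth process $\Xi$ with rates $f(k)$.

Vertex $v$ *rings* at each point $(t,y)\in\Pi_v$ with $y\le f(d_v(t-))$. Consecutive rings are grouped into pairs. At the end of a pair we join its two vertices if they are distinct and non-adjacent, and otherwise we discard the pair. The two vertices of a pair are independent samples with probabilities $f(d_v)/W$, where $W:=\sum_wf(d_w)\ge n$. Hence the successive graphs have the law of $(G_m)$. By induction every ring of $v$ is a jump of $\Xi_v$, so
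$$d_v(t)\le\Xi_v(t)\quad\text{for all }v,t.\tag{1}$$

**The edge clock.** From a stopping time at the end of a pair, we may instead continue with fresh randomness and let each absent edge $vw$ appear at rate $f(d_v)f(d_w)/n$. Equivalently, $vw$ appears when $\int f(d_v)f(d_w)\,dt/n$ reaches an independent $\mathrm{Exp}(1)$ threshold $E_{vw}$. When we switch to this clock, we reset the time to zero.

### 2.2 Review of previous results

For $f(k)=1+k/\alpha$, Pittel [14] located the phase transition at $m_c=\alpha n/(2\alpha+2)$. Janson and Warnke [9] found the size of the giant component at $m=(1+\varepsilon)m_c$ whenever $\varepsilon^3n\to\infty$. Chen [4] recently obtained the sharp subcritical counterpart. The behaviour is that of the Erdős–Rényi graph, with a critical scale $n^{2/3}$. The proofs in [9, 4] pass to a multigraph which, given its degrees, is a configuration model. This step uses linearity, and [9, Section 5.2.2] leaves the giant component problem for general $f$ open.

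The non-linear rigorous results known to us concern bounded degrees, namely the $d$-process and its variants [16, 18]. For connection rates $(ij)^\alpha$ with $\alpha>1$, Ben-Naim and Krapivsky [2] stated without proof that the percolation time is zero. A logarithmically small condensation time was derived heuristically for a related mass transport model in [17]. For growing trees, superlinear attachment is known to produce one dominant vertex [11, 13].

### 2.3 Main contributions of this paper

Let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit Poisson process on $(0,\infty)$. The Poisson–Dirichlet distribution $\mathrm{PD}(\theta,0)$ is the law of $(\Gamma_i^{-1/\theta}/\sum_j\Gamma_j^{-1/\theta})_{i\ge1}$, see [15].

**Theorem 2.1.**

1. If $\theta=0$, then uniformly in $m$,
$$L_1(G_m)=\min\{m,n\}+o_p(n)\quad\text{and}\quad\Delta(G_m)=\min\{m,n\}+o_p(n).$$
2. If $0<\theta<1$, there is a sequence $w_n=o(n)$ such that the following holds for $w_n\ll m\ll n$. We have $L_1(G_m)=(1+o_p(1))m$, and the ordered degrees divided by $m$ converge to $\mathrm{PD}(\theta,0)$ in finite-dimensional distributions.
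3. If $\theta>1$, then for every $\varepsilon>0$ there is $c>0$ such that $L_1(G_{\lfloor cn\rfloor})\le n^\varepsilon$ whp.

Since $L_1(G_m)$ increases in $m$, this gives a sharp criterion.

**Corollary 2.2.** Let $\theta\ne1$. Then $n/L_1(G_{\lfloor cn\rfloor})$ is tight for every $c>0$ if and only if $\sum_k1/f(k)<\infty$.

**Example 2.3.** If $\ell(k)\sim C(\log k)^\alpha$, then $\theta=0$ for $\alpha>1$ and $\theta=\infty$ for $0<\alpha\le1$. Every $\theta\in(0,\infty)$ also occurs. To see this, extend a smooth increasing function continuously from an interval $[\log x_0,x_0]$ by the rule $\ell(x)=\theta^{-1}\log x\cdot\ell(\log x)$.

For $\beta>1$, Theorems 4.1 and 4.2 give much finer results. We do not treat $\theta=1$ or sublinear feedback. For $\theta>1$ we only bound the location of the transition from below.

## 3 The formation of the first hub

This section uses the exponential embedding. In Sections 3.1 and 3.2 we assume $\theta<1$.

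### 3.1 Hitting times

Let $K=n^{1/\beta+o(1)}$ be the largest integer with $f(K)\le n/\log^9n$, and let $T_v$ be the time at which $\Xi_v$ reaches $K$. Order the vertices as $v_1,v_2,\dots$, with hitting times $T_{(1)}<T_{(2)}<\dots$. Put
$$c_1:=1,\qquad c_\beta:=\frac{(\beta-1)\pi}{\beta\sin(\pi/\beta)}\quad(\beta>1).$$
The first lemma follows the usual tilting method for lower tails of positive sums [6].

**Lemma 3.1.** There are $h=h_n\sim f(\log n/c_\beta)$ and $t_n\to0$ such that $n\mathbb P(T_v\le t_n+x/h)$ converges to $e^x$ for each $x\in\mathbb R$ and is at most $Ce^x$ for all $x$. If $\beta>1$, then $t_n\sim\log n/((\beta-1)h)$.

*Proof.* For $\lambda>0$ define
$$a(\lambda)=\sum_{k<K}\frac1{f(k)+\lambda},\qquad V(\lambda)=\sum_{k<K}\frac1{(f(k)+\lambda)^2},\qquad I(\lambda)=\sum_{k<K}\log\Big(1+\frac\lambda{f(k)}\Big)-\lambda a(\lambda).$$
Then $a'=-V$ and $I'=\lambda V$. For $\lambda=f(R)$ with $1\ll R\le\log^2n$, these are Riemann sums in $x=k/R$. Dominated convergence applies, by Potter's bound for $k<R$ and by $f(R)/f(k)\le R/k$ for $k\ge R$. We obtain
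$$I(\lambda)\sim R\int_0^\infty\Big(\log(1+x^{-\beta})-\frac1{1+x^\beta}\Big)dx=c_\beta R,\qquad\lambda^2V(\lambda)\asymp R,$$
and $\lambda a(\lambda)\sim c_\beta R/(\beta-1)$ if $\beta>1$. In particular, the inverse $g$ of $I$ satisfies
$$g(y)\sim f(y/c_\beta)\quad\text{for }1\ll y\le2\log n.\tag{2}$$

Define $h$ by $e^{-I(h)}=\sqrt{2\pi h^2V(h)}/n$, and put $t_n=a(h)$. Then $I(h)\sim\log n$, which gives the stated asymptotics. Also $t_n\to0$, because $\sum1/f(k)<\infty$.

After tilting by $e^{-hT_v}$, the variable $T_v$ is a sum of independent exponentials with rates $f(k)+h$. It has mean $t_n$ and variance $V=V(h)$, and Lyapunov's condition holds because $h^2V\to\infty$. At least $R\asymp\log n$ of the rates are at most $2h$. So the standardized characteristic function is bounded in modulus by $(1+c\xi^2/R)^{-R/2}\le(1+c\xi^2/2)^{-1}$. By Fourier inversion, the standardized density $\varphi_n$ is bounded and converges uniformly to the normal density. Undoing the tilt gives
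$$n\mathbb P(T_v\le t_n+x/h)=\sqrt{2\pi}\int_{-\infty}^xe^y\varphi_n\big(y/(h\sqrt V)\big)\,dy.\qquad\square$$

Consequently $(e^{h(T_{(i)}-t_n)})_i$ converges in distribution to $(\Gamma_i)_i$. Put $z_i:=h(T_{(i)}-T_{(1)})$. Markov's inequality along dyadic $i$ shows that, for each $\alpha<1$,
$$z_i\ge\alpha\log i-O_p(1)\quad\text{uniformly in }i.\tag{3}$$
Set $\bar t:=t_n+(\log\log n)/h$, so that $T_{(1)}+1/h<\bar t$ whp.

Above a large level, the remaining hitting time is close to its mean. This property of sub-exponential feedback is used in [8] to predict the winner of a non-linear Pólya urn. We need it for all vertices at once. With $k_0:=\lceil\log^{8\beta}n\rceil$, whp
$$T_v-t=\Sigma(K)-\Sigma(\Xi_v(t))+o(1/h)\quad\text{uniformly over }v,t\text{ with }k_0\le\Xi_v(t)<K.\tag{4}$$
Indeed, the centred holding times above $k_0$ have total variance $O(1/k_0)$. By the exponential maximal inequality with parameter $\sqrt{k_0}$, one of their partial sums exceeds $k_0^{-1/4}=o(1/h)$ in modulus with probability at most $C\exp(-k_0^{1/4})=o(1/n)$. If $\Xi_v(t)<k_0$, applying (4) when $\Xi_v$ reaches $k_0$ gives $T_v-t\ge\Sigma(K)-\Sigma(k_0)-o(1/h)$.

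### 3.2 Tail bounds and coupling

**Lemma 3.2.** Let $p=2\beta+4$. There is $\eta\in(0,1/(4\beta))$ such that
$$\mathbb P(\Xi(\bar t)\ge k)\le Ck^{-p}\quad\text{for }1\le k\le n^\eta.$$
If $\beta=1$, there is also $\gamma\in(0,1)$ such that
$$\mathbb P(\Xi(\bar t)\ge k)\le Cn^{-1}\log^2n\,(K/k)^\gamma\quad\text{for }n^\eta\le k\le K.$$

*Proof.* Apply the Chernoff bound $\mathbb P(\Xi(\bar t)\ge k)\le e^{\lambda\bar t}\prod_{j<k}(1+\lambda/f(j))^{-1}$ with $\lambda=g(y)$, where $y\le I(h)$. Since $da/dI=-1/\lambda$, this yields
$$\log\mathbb P(\Xi(\bar t)\ge k)\le-y+g(y)\Big[\frac{\log\log n}h+\Sigma(K)-\Sigma(k)-\int_y^{I(h)}\frac{dz}{g(z)}\Big].\tag{5}$$
For any $\theta'>\theta$ and large $k$, a change of variables gives
$$\Sigma(K)-\Sigma(k)=\int_{\log k}^{\log K}\frac{e^x\,dx}{f(e^x)}\le\theta'\int_{\log k}^{\log K}\frac{dx}{f(x)}.\tag{6}$$

For the first claim take $y=p\log k$, and write $J=\int_{\log k}^{\log n}dx/f(x)$. Since $J\ge c\log n/h$, the first term in the bracket is $o(J)$. If $\beta>1$ and $\eta$ is small, the integral in (5) is at least $cJ$ by (2), while $\theta'$ can be taken arbitrarily small. If $\beta=1$, then for large $k$,
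$$\int_{\log k}^{p\log k}\frac{dx}{f(x)}\le\frac{2\log p}{\log(1/\eta)}\,J.$$
So for small $\eta$ the integral in (5) is at least $\theta''J$, where $\theta<\theta'<\theta''<1$. In both cases the bracket is negative for large $k$.

For the second claim put $r=\log k/\log K\in[\eta,1]$ and $y=I(h)r^{\theta''}$. For $z\asymp\log n$ we have $g(z)\sim f(z)\sim hz/\log n$. Hence the integral in (5) is at least the right side of (6). It follows that
$$\mathbb P(\Xi(\bar t)\ge k)\le e^{-y}\log n\le Cn^{-1}\log^2n\,\exp\big(I(h)(1-r^{\theta''})\big).$$
By convexity, $1-r^{\theta''}\le(1-r)(1-\eta^{\theta''})/(1-\eta)$, and the last ratio is below one. Since $I(h)\sim\log K$, the claim follows. $\square$

Put $K_0:=\lfloor n^\eta\rfloor$. Since $\bar t\to0$, the lemma gives
$$\mathbb E(\Xi(\bar t)\wedge K_0)^{2\beta+3}\to0.\tag{7}$$
For $\beta=1$ and $1\le x\le y\le K$, summing over dyadic levels also gives
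$$\begin{aligned}\mathbb E\big[f(\Xi(\bar t)\wedge K);\,\Xi(\bar t)\ge x\big]&\le C/x+C\log^{-7}n,\\ \mathbb E\big[\Xi(\bar t)\wedge y;\,\Xi(\bar t)\ge x\big]&\le C/x+Cn^{-1}\log^2n\,K^\gamma y^{1-\gamma}.\end{aligned}\tag{8}$$

Let $\sigma_0$ be the first time at which the graph has a vertex of degree $K_0$.

**Lemma 3.3.** Whp $\sigma_0\le T_{(1)}$, no pair is discarded up to $\sigma_0$, and $d_v(\sigma_0)=\Xi_v(\sigma_0)$ for all $v$. Whp the only vertex of degree $K_0$ at time $\sigma_0$ is $u:=v_1$. Moreover, $\sum_vd_v(\sigma_0)^{2\beta+3}=o_p(n)$.

*Proof.* Call a pair starting at $v$ *faulty* if it is discarded, or if $\Pi_v$ has a point of height at most $f(d_v+1)$ between its two rings. Until the first fault, $d_v=\Xi_v$ for all $v$ at the end of each pair.

A pair starting at $v$ is faulty with probability at most $(f(d_v+1)+\sum_{w\sim v}f(d_w))/n$. Use $2f(d_v)f(d_w)\le f(d_v)^2+f(d_w)^2$, (1) and (7). The expected number of faulty pairs starting before $\sigma_0\wedge\bar t$ is then at most
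$$C\bar t\,\mathbb E(1+\Xi(\bar t)\wedge K_0)^{2\beta+3}\to0.\tag{9}$$
This proves the first assertion, and the last one follows from (7). By (4), any vertex $v$ of degree $K_0$ at time $\sigma_0$ has $T_v=T_{(1)}+o(1/h)$. Since $1/z_2$ is tight, whp $v=v_1$. $\square$

### 3.3 Small components

The next lemma holds for every $\theta$. Write $\mathcal C_H(v)$ for the component of $v$ in a graph $H$.

**Lemma 3.4.** Fix $q\in\mathbb N$, and let $\Xi'$ be the birth process started at $q+1$. For $t>0$ and $D\le\infty$, put $Z=\mathbb Ef(\Xi'(t)\wedge D)^{q+1}$ and suppose that $tZ\le1/12$. Let $H$ be a random graph with fewer than $n/2$ edges, each of which was inserted by time $t$ while its endpoints had degree at most $D$. Then
$$\mathbb E\sum_v(|\mathcal C_H(v)|-1)^q\le C_q\,tZ^2n.$$

*Proof.* Fix a tree with $j<n/2$ edges, vertex set $U$ and maximum degree at most $q+1$. If it lies in $H$, each of its edges $vw$ comes from a point of $\Pi_v$ and a point of $\Pi_w$. These points have heights at most $f(\Xi_v(t)\wedge D)$ and $f(\Xi_w(t)\wedge D)$. The $j$ time intervals between paired points are disjoint and contain no point of height at most $1$ belonging to a vertex outside $U$. There are at least $n/3$ such vertices.

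We apply the multivariate Mecke formula [12]. After inserting at most $q+1$ points into $\Pi_v$, the process $\Xi_v$ is dominated by the copy of $\Xi'$ built from the original $\Pi_v$. So the heights contribute at most $Z$ per vertex. The times contribute at most $2t\int_0^\infty e^{-nx/3}dx=6t/n$ per edge. The tree therefore lies in $H$ with probability at most $(6t/n)^jZ^{j+1}$.

Any $q$ vertices of $\mathcal C_H(v)\setminus\{v\}$ lie in a tree built from $v$ by attaching $q$ paths in turn. There are at most $(j+1)^{2q}n^j$ such constructions with $j$ edges. Summing over $j\ge1$ and $v$ proves the lemma. $\square$

## 4 Asymptotics for the polynomial case

In this section $\beta>1$. Choose $b_n=n^{1/\beta+o(1)}$ with $f(b_n)\sim n$, and let $M$ be the first $m$ with $\Delta(G_m)\ge b_n$.

**Theorem 4.1.** There are deterministic sequences
$$h_n\sim c_\beta^{-\beta}f(\log n),\qquad m_n\sim\frac{n\log n}{2(\beta-1)h_n},$$
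such that the following hold.

1. For every $x\in\mathbb R$, we have $\mathbb P\big(M>m_n+xn/(2h_n)\big)\to\exp(-e^x)$.
2. Fix $r\in\mathbb R$ and let $m=M+\lfloor rb_n\rfloor$. Then $L_1(G_m)/b_n$ and $\Delta(G_m)/b_n$ converge in probability to the unique $x>0$ with
$$x-1+\frac{1-x^{1-\beta}}{2(\beta-1)}=r.$$
For every $\varepsilon>0$, whp $L_2(G_m)\le n^\varepsilon$.
3. Whp one vertex becomes adjacent to all others while only $(1+o_p(1))m_n$ edges avoid it. In particular, the graph becomes connected after $(1+o_p(1))n$ steps.

Part 3 implies Theorem 2.1(1) for $\beta>1$.

The multigraph process $(G^*_m)$ of [9] chooses any pair $v\ne w$ with weight $2f(d_v)f(d_w)$, and a loop at $v$ with weight $f(d_v)f(d_v+1)$. For linear $f$, results transfer from $G_m^*$ to $G_m$ [9, Theorem 2.2]. Here the two processes behave very differently.

**Theorem 4.2.** In probability,
$$\frac1{b_n}\sup_mL_1(G^*_m)\to\frac{\pi}{\beta\sin(\pi/\beta)}.$$

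**Example 4.3.** For $f(k)=(k+1)^2$, the transition occurs after about $\pi^2n/(8\log n)$ edges. Its location fluctuates on the scale $n/\log^2n$, while the window has width only $\sqrt n$. The largest component of the multigraph stops growing at size $(\pi/2+o_p(1))\sqrt n$.

*Proof of Theorem 4.1.*

**Step 1: the graph at time $\sigma_0$.** Choose $D\ge k_0$, a fixed power of $\log n$, with $\Sigma(\infty)-\Sigma(D)=o(1/h)$. By (4) and Lemma 3.3, we have $\sigma_0=T_{(1)}+o_p(1/h)$, and whp all vertices except $u$ have degree below $D$.

Let $H_0$ be the graph at time $\sigma_0$ with $u$ removed. We apply Lemma 3.4 with $t=\bar t\le C/\ell(\log n)$. For $1\le R\le c\log n$ with $c$ small, the Chernoff bound with $\lambda=f(q+R)$ gives
$$\mathbb P(\Xi'(\bar t)\ge q+1+R)\le e^{f(q+R)\bar t}\,2^{-R}\le e^{-R/2}.$$
As $f(D)$ is polylogarithmic, $Z=O(1)$. Hence $\sum_v(|\mathcal C_{H_0}(v)|-1)^q=o_p(n)$ for every $q$. In particular $L_1(H_0)\le n^\varepsilon$ whp for every $\varepsilon>0$.

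**Step 2: the other vertices barely change.** Switch to the edge clock at $\sigma_0$, and put $s=n^{-\delta}$ with $\delta=\eta(\beta-1)/2$. While all degrees other than $d_u$ are at most $2D$, the new edges avoiding $u$ can be obtained by thinning a Poisson process of rate $f(2D+1)^2/n$ on each pair. Let $H^+$ be $H_0$ together with all these Poisson edges up to time $s$.

Whp there are at most $n^{1-\delta+o(1)}$ Poisson edges, and each vertex meets a bounded number of them. So the degree bound $2D$ holds up to time $s$. The expected number of sets of $j$ components of $H_0$ that are connected by Poisson edges is at most $C_jn\,(n^{\varepsilon-\delta+o(1)})^{j-1}$. This tends to zero for $\varepsilon<\delta/2$ and large $j$. Therefore, for every $\varepsilon>0$,
$$L_1(H^+)\le n^\varepsilon\ \text{whp},\qquad\sum_v(|\mathcal C_{H^+}(v)|-1)^2=o_p(n).\tag{10}$$

The expected time until $u$ is adjacent to all other vertices is at most
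$$\sum_{k=K_0}^{n-2}\frac n{f(k)(n-1-k)}=o(s).$$
So whp this happens before time $s$.

**Step 3: the location.** By Lemma 3.3, the number of edges at time $\sigma_0$ is $\frac12\sum_v(\Xi_v(\sigma_0)\wedge K_0)$. Let $\mu(t)=\mathbb E(\Xi(t)\wedge K_0)$. By (7), $\mu'(t)=\mathbb E[f(\Xi(t));\Xi(t)<K_0]$ tends to $1$ uniformly on $[0,\bar t]$. Put $m_n=n\mu(t_n)/2\sim nt_n/2$. For fixed $x$, Chebyshev's inequality gives
$$\tfrac12\sum_v\big(\Xi_v(t_n+x/h)\wedge K_0\big)=m_n+(x+o_p(1))\frac n{2h}.$$
The left side is monotone in $x$, and $h(\sigma_0-t_n)$ converges in distribution to $\log\Gamma_1$. By Step 2, at most $b_n+1+n^{1-\delta+o(1)}=o(n/h)$ further edges are added up to step $M$. This proves part 1, and with Step 2 also part 3.

**Step 4: the window.** While $d_u\le b_n\log n$, at most $n^{1-c}$ vertices are adjacent to $u$ or have changed degree since $\sigma_0$. Each of them has polylogarithmic weight. By Lemma 3.3, whp
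$$\sum_{v\ne u}f(d_v)\sim n,\qquad\sum_{v\ne u}f(d_v)^2=O(n),\qquad\sum_{v\sim u}f(d_v)=o(n).\tag{11}$$
The edges already present that avoid $u$ have total weight $o(n^2)$. So when $d_u=k$, the next edge contains $u$ with probability $(1+o(1))\,2f(k)/(2f(k)+n)$. By the law of large numbers, $d_u$ goes from $xb_n$ to $x'b_n$ in
$$(1+o_p(1))\,b_n\int_x^{x'}\Big(1+\frac1{2y^\beta}\Big)dy$$
steps. This gives the limit of $\Delta(G_m)/b_n$.

The component of $u$ has between $d_u$ and $1+\sum_{w\sim u}|\mathcal C_{H^+}(w)|$ vertices. The neighbours present at time $\sigma_0$ contribute at most $K_0n^\varepsilon=o(b_n)$. Revealing $H^+$ in advance does not change the rates of edges at $u$. So each new neighbour equals $w$ with conditional probability at most $2f(d_w)/n$. By (10), (11) and the Cauchy–Schwarz inequality, its component in $H^+$ has expected size $1+o(1)$. The component of $u$ therefore has size $d_u+o_p(b_n)$. All other components lie within components of $H^+$, which proves part 2. $\square$

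*Proof of Theorem 4.2.* Given that it adds neither a loop nor a parallel edge, the multigraph makes the same step as the simple graph. The exceptional probability is at most $Cn^{-2}\sum_v(1+d_v)^{2\beta+3}$ per step. By Lemma 3.3, the two processes can be coupled to agree whp up to $\sigma_0$.

Continue with rate $f(d_v)f(d_w)/n$ for every pair and rate $f(d_v)f(d_v+1)/(2n)$ for every loop. Construct $H^+$ as before, now including loops. The degree of $u$ becomes infinite in expected time $O(\Sigma(\infty)-\Sigma(K_0))=o(s)$, and this exhausts all steps of the process.

Write $W'=\sum_{v\ne u}f(d_v)$, and stop if a degree other than $d_u$ reaches $2D$. When $d_u=k$, the next edge at $u$ is not a loop with probability
$$\frac{2W'}{2W'+f(k+1)}.\tag{12}$$
Since $W'\le nf(2D)$, summing over $k$ shows that whp $u$ receives at most $n^{1/\beta+o(1)}$ non-loop edges. Each goes to a given vertex with probability at most $f(2D)/(n-1)$. So whp every vertex receives a bounded number of them. The stopping therefore does not occur, and (11) holds throughout.

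At $k=yb_n$, (12) tends to $2/(2+y^\beta)$. A loop raises the degree by two, so there are asymptotically $1/(1+y^\beta)$ non-loop edges per unit of degree. Degrees above $Yb_n$ contribute $O(Y^{1-\beta}b_n)$ such edges in expectation. Their total number is thus $(1+o_p(1))b_n\int_0^\infty dy/(1+y^\beta)$. By (11), all but $o_p(b_n)$ of them lead to new neighbours. The component estimate of Step 4 completes the proof. $\square$

## 5 Feedback functions close to the linear case

Now let $\beta=1$. For $\theta<1$, many vertices may have weight larger than $n$ at the same time, so we have to follow a whole set of hubs.

### 5.1 Growth of the hubs up to degree $K$

Let $\theta<1$. In the exponential embedding, let $\sigma$ be the first time at which the graph has a vertex of degree $K$.

**Lemma 5.1.** Whp $\sigma<\bar t$ and $d_u(\sigma)=K$. Uniformly over all $i$ with $d_{v_i}(\sigma)\ge k_0$,
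$$\Sigma(K)-\Sigma(d_{v_i}(\sigma))\ge(z_i-o_p(1))/h.$$
If $\theta>0$, then for each fixed $i$ the left side equals $(z_i+o_p(1))/h$.

*Proof.* Let $v$ be a vertex that is determined at time $\sigma_0$ and has $d_v(\sigma_0)\ge k_0$. Put $N=\sum_{w\sim v}f(d_w)$. Up to time $\sigma\wedge\bar t$, (1) gives
$$N\le Kf(\log^4n)+\sum_wf(\Xi_w(\bar t)\wedge K)\mathbf 1\{\Xi_w(\bar t)\ge\log^4n\}.$$
By (8), whp $f(d_v)+N\le n/\log^3n$ on this interval, and we stop if this fails.

A pair lasts $2/W$ in expectation and raises $d_v$ with probability $2f(d_v)(W-f(d_v)-N)/W^2$. Over one pair, the increment of $\Sigma(d_v(t))-t$ therefore has mean $-2(f(d_v)+N)/W^2$ and second moment at most $C/(Wf(k_0))$. The sum of $2/W$ over the relevant pairs has expectation at most $1$. By Doob's inequality, $\Sigma(d_v(t))-t$ varies by $O_p(\log^{-3}n)=o_p(1/h)$. Together with (4) at time $\sigma_0$, this gives
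$$\Sigma(K)-\Sigma(d_v(t))=T_v-t+o_p(1/h)\quad\text{for }\sigma_0\le t\le\sigma\wedge\bar t.\tag{13}$$

Taking $v=u$ shows that $\sigma\le T_{(1)}+o_p(1/h)$, and $\sigma\ge T_{(1)}$ by (1). So whp $\sigma<T_{(2)}\wedge\bar t$, which proves the first assertion. The inequality follows from (1) and (4).

If $\theta>0$, then $\Sigma(K_0)-\Sigma(k_0)\ge c\log n/\ell(n)\gg1/h$. By (4), for fixed $i$ the vertex $v_i$ whp has the $i$-th largest degree at time $\sigma_0$, and this degree is at least $k_0$. Hence (13) applies to it. $\square$

### 5.2 Proof of Theorem 2.1 for $\theta<1$

Put $Q=n/K\sim\ell(K)\log^9n$. Since $\theta<1$, we have $\ell(K)\ge\log K$. Thus $Q=n^{o(1)}$ and $\log^9n\le Q\le C\ell(K)^{10}$. Let $D=\lceil Q^A\rceil$, where the constant $A$ is chosen in Step 2. The other constants do not depend on $A$.

The set of *hubs* is $S=\{v:d_v(\sigma)\ge K/D\}$. By Lemma 3.2, whp $|S|=n^{o(1)}$ and $\sigma<\bar t$. All expectations below are restricted to this event. The definition of $\theta$ gives, uniformly for $K/D\le k\le l\le n$,
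$$\Sigma(l)-\Sigma(k)=\frac{\theta+o(1)}h\big(\log(l/k)+o(1)\big).\tag{14}$$

Switch to the edge clock at $\sigma$. Its thresholds are independent of the $\Pi_v$, so we may treat the labels $v_i$ as known. Let $\tau$ be the time at which $d_u$ reaches $k^*$. For $\theta=0$ we take $k^*=\lceil\alpha n\rceil$ with any fixed $\alpha<1$. For $\theta>0$ we take any $k^*$ with $K\ll k^*\ll n$. Let $\zeta$ be the first time at which one of the bounds
$$\sum_{v\notin S}f(d_v)^2\mathbf 1\{d_v<D\}\le(f(2)^2+1)n,\qquad\sum_{v\notin S}f(d_v)\mathbf 1\{d_v\ge D\}\le\frac n{Q^2}\tag{15}$$
fails. Before $\zeta$, all degrees outside $S$ are below $K$, and $W^o:=\sum_{v\notin S}f(d_v)\le Cn$. By the Cauchy–Schwarz inequality,
$$\text{any }k\text{ vertices outside }S\text{ have total weight at most }C\sqrt{kn}+n/Q^2.\tag{16}$$

**Step 1: the hubs keep their proportions up to $\tau\wedge\zeta$.** For $v\in S$, let $N_v$ be the weight of its neighbours outside $S$. The vertex $v$ gains such neighbours at rate $f(d_v)(W^o-N_v)/n$. Whp, for all $v\in S$ and $t\le\tau\wedge\zeta\wedge1$,
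$$\Sigma(d_v(t))-\Sigma(d_v(0))=\int_0^t\frac{W^o-N_v}n\,dt'+O(n^{-1/3}).\tag{17}$$
Indeed, edges inside $S$ contribute at most $|S|/f(K/D)=n^{-1+o(1)}$. The martingale part has variance at most $C/f(K/D)$, so Doob's inequality and a union bound apply.

For the leading vertex, $W^o-N_u\ge n-|S|-k^*\ge cn$. Hence whp
$$\tau\wedge\zeta\le s:=C\log Q/\ell(K).$$
Moreover, $u$ spends expected time at most $C/f(k)$ at degree $k$. It follows that
$$\mathbb E\int_0^{\tau\wedge\zeta}\Big(\sqrt{d_u/n}+Q^{-2}\Big)dt\le C\,\frac{\sqrt{k^*/n}+1/Q}{\ell(K)}=o(1/h),\tag{18}$$
because $h/\ell(K)\to\theta$, and either $\theta=0$ or $k^*=o(n)$.

By (16)–(18) and Lemma 5.1, we have $\Sigma(d_u)-\Sigma(d_{v_i})\ge(z_i-o_p(1))/h$, uniformly in time and over $v_i\in S$. In particular, whp $d_v\le d_u$ for all $v\in S$, so (18) controls $\int N_v\,dt/n$ as well. For $\theta>0$ and fixed $i$, (14) therefore gives
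$$d_{v_i}/d_u=e^{-z_i/\theta}+o_p(1)\quad\text{uniformly in time}.\tag{19}$$
For every $\theta'>\theta$, (14) also gives $d_{v_i}/d_u\le\exp(-(z_i-o_p(1))/\theta')$. Combine this with (3) and the tightness of $1/z_2$. We obtain a constant $\kappa>1$ with
$$d_{v_i}\le\rho\,i^{-\kappa}d_u\quad(i\ge2,\ v_i\in S),\qquad\rho=\begin{cases}o_p(1),&\theta=0,\\O_p(1),&\theta>0.\end{cases}\tag{20}$$

Define $X_i(t)=\int_0^tf(d_{v_i})\,dt'/n$. Then $\mathbb EX_1(\tau\wedge\zeta)\le Ck^*/n$, and $X_i\le\rho i^{-\kappa}X_1$ by the monotonicity of $\ell$. So in both cases there is a deterministic sequence $\varepsilon_n\to0$ such that whp
$$X_i(\tau\wedge\zeta)\le\varepsilon_ni^{-\kappa}\quad\text{for all }i\ge2\text{ with }v_i\in S.\tag{21}$$

**Step 2: whp $\tau<\zeta$.** Stop the process at $\tau\wedge\zeta\wedge s$, or earlier if some $X_i$ is about to exceed the bound in (21). By Step 1, whp we stop at $\tau\wedge\zeta$. It suffices to show that (15) holds whp at the stopping time.

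For $v\notin S$, let $x_v$ be $d_v$ minus the number of edges from $v$ to $S$ added after $\sigma$. Put
$$B_v(d)=\#\{i\ge2:\ v_i\in S,\ E_{vv_i}\le\varepsilon_nf(d)i^{-\kappa}\}.$$
Then $d_v\le x_v+1+B_v(d_v)$. The variable $B_v(d)$ is a sum of independent indicators with mean at most $C(\varepsilon_nf(d))^{1/\kappa}\le C\varepsilon_n^{1/\kappa}(d+1)$. Therefore
$$\mathbb P(B_v(d)>d/2)\le(C\varepsilon_n^{1/\kappa})^{(d+1)/2}.$$
Let $J_v$ be the least $j\ge0$ such that $B_v(d)\le d/2$ for all $d\ge j$. All moments of $J_v$ tend to zero, and $y_v:=x_v+J_v$ satisfies $d_v\le2y_v+2$.

Now condition on the thresholds of all edges meeting $S$. The process $y_v$ jumps by one at rate at most $Cf(d_v)$. This rate is always at most $C\ell(K)(y_v+1)$, and it is at most $C\ell(D)(y_v+1)$ while $y_v\le D$. We have $s\ell(K)\le C\log Q$. Also $s\ell(D)\to0$, because $\ell$ is slowly varying and $\ell(K)\ge cQ^{1/10}$. Gronwall's inequality gives two bounds up to the stopping time:

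- the expectation of $y_v+1$ grows by a factor of at most $Q^{C'}$, with $C'$ independent of $A$;
- the expectation of $(1+y_v\wedge D)^4$ grows by a factor of at most $1+o(1)$.

Initially $y_v(0)\le J_v+(\Xi_v(\bar t)\wedge K/D)$. By (7) and the second bound, $\sum_{v\notin S}(y_v\wedge D)^4=o_p(n)$. Since $f(2y+2)^2\le f(2)^2+Cy^4$ for integers $y\ge0$, the first inequality in (15) holds whp.

For the second inequality, note that $d_v\ge D$ implies $y_v\ge D/3$, and that $f(d_v)\le CQ(y_v+1)$. By (8),
$$\mathbb E\sum_{v\notin S}(y_v(0)+1)\mathbf 1\{y_v(0)\ge\sqrt D\}\le CnD^{-(1-\gamma)/2}.$$
A vertex with $y_v(0)<\sqrt D$ reaches $D/3$ with probability $O(D^{-2})$, by the fourth moment bound. After that, its expected final value is $O(DQ^{C'})$. The second sum in (15) thus has expectation at most $CnQ^{1+C'}D^{-(1-\gamma)/2}$. This is $o(n/Q^2)$ if $A$ is large enough.

**Step 3: counting edges.** At time $\sigma$ there are at most $\sum_v(\Xi_v(\bar t)\wedge K)$ edges. Afterwards, edges avoiding $S$ appear at rate $O(n)$ for a time of at most $s$. These two groups together contain $O_p(w_n)$ edges, where
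$$w_n:=K+n\,\mathbb E(\Xi(\bar t)\wedge K)+n\log Q/\ell(K).$$
By (7) and (8), $w_n=o(n)$.

Let $\theta=0$. By (20), all but $o_p(n)$ of the edges present at time $\tau$ contain $u$, and $d_u=\lceil\alpha n\rceil$. Since $\alpha<1$ is arbitrary and $\Delta(G_m)<L_1(G_m)\le m+1$, part 1 follows.

Let $\theta>0$ and $w_n\ll m\ll n$, and take $k^*=m$. Whp step $m$ occurs after $\sigma$ and no later than $\tau$. At this step $\sum_{v\in S}d_v=(1+o_p(1))m$, and all other degrees are below $K=o(m)$. Since $(e^{z_i})_i$ converges in distribution to $(\Gamma_i/\Gamma_1)_i$, (19) and (20) give the Poisson–Dirichlet limit.

By step $m$, the degree of $u$ has whp doubled since $\sigma$. By (17), this takes time at least $n^{-o(1)}$. Edges inside $S$ appear at rate at least $n^{1-o(1)}$, so whp $S$ is then a clique. By (16), the neighbours of $S$ outside $S$ have total weight $o(n)$ up to step $m$. Hence all but $o_p(m)$ of the edges leaving $S$ attach a new vertex to this clique. This gives $L_1(G_m)=(1+o_p(1))m$ and proves part 2. $\square$

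### 5.3 Proof of Theorem 2.1 for $\theta>1$

The function $x\mapsto\int_x^{e^x}dy/f(y)$ has derivative $e^x/f(e^x)-1/f(x)$ almost everywhere, and this is positive for large $x$. So the function is eventually at least $3t_1$ for some $t_1>0$.

Fix $q\in\mathbb N$ and $A>1$, and put $R=\lceil A\log k\rceil$. Since $\ell\to\infty$, we have $\int_{\log k}^Rdy/f(y)\to0$. Hence $\Sigma(k)-\Sigma(R)\ge2t_1$ for large $k$. Take $\lambda=f(R)$ and use $\log(1+z)\ge z/2$ on $[0,1]$. The Chernoff bound gives
$$\mathbb P(\Xi'(t_1)\ge k)\le2^{q+1-R}\exp\Big(\lambda t_1-\frac\lambda2\big(\Sigma(k)-\Sigma(R)\big)\Big)\le2^{q+1}k^{-A\log2}.$$
As $A$ is arbitrary, all moments of $\Xi'(t_1)$ are finite.

Choose a fixed $t\le t_1$ so small that $\mathbb E\Xi(t)<1/2$ and that Lemma 3.4 applies with $D=\infty$. By (1), whp the graph at time $t$ has fewer than $n/2$ edges. Its largest component therefore has size $O_p(n^{1/q})$.

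On the other hand, the number of rings up to time $t$ dominates a Poisson variable with mean $nt$. The estimate in (9), without truncation, shows that only $O_p(1)$ pairs are discarded. So whp the graph has at least $nt/3$ edges. Taking $q>1/\varepsilon$ and $c=t/3$ proves part 3. $\square$
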